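\documentclass[10pt]{article}
\usepackage{mathptmx}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem*{theo}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\SSS}{\mathbb S^3}
\newcommand{\HH}{\mathbb H}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\D}{\partial}
\newcommand{\co}{\colon\thinspace}

\title{\textbf{Graphs determined by their complements: \\ Trefoils and a twist}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We give a short proof of Kent and Souto's theorem that every finite graph has an embedding in the $3$--sphere whose exterior embeds there in only one way, and that this exterior can be hyperbolic.
\end{abstract}

\bigskip
\noindent
A compact oriented $3$--manifold \textit{embeds uniquely} in $\SSS$ if it has exactly one isotopy class of orientation preserving embeddings into $\SSS$.
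Such manifolds arise in the study of \textit{geometric limits of knot complements}. These are the complete hyperbolic $3$--manifolds whose compact submanifolds all embed smoothly in hyperbolic knot complements with bilipschitz constants arbitrarily close to one.
Purcell and Souto \cite{PS} found many such limits and asked which topological types occur.
Kent and Souto \cite{KS} answered with the following.

\begin{example}[Kent--Souto]\label{main}
Some compact submanifold of $\SSS$ is hyperbolic with totally geodesic boundary, and yet no geometric limit of knot complements is homeomorphic to its interior.
\end{example}

The example is a quick consequence of their main theorem, which we prove anew.

\begin{theorem}[Kent--Souto]\label{unique}
Every finite graph $\Theta$ has an embedding in $\SSS$ whose exterior $M$ embeds uniquely in $\SSS$. Indeed, each embedding $M\to\SSS$ extends to a diffeomorphism of $\SSS$.
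If $\Theta$ is nonempty and none of its components is a tree, one may also arrange that $M$, less its boundary tori, is hyperbolic with totally geodesic boundary.
In particular, some compact hyperbolic $3$--manifold with disconnected totally geodesic boundary embeds uniquely in $\SSS$.
\end{theorem}

The proof in \cite{KS} applies a theorem of Lackenby \cite{Lackenby} to an embedding in which every relevant subgraph is hyperbolic and has short meridians.
That embedding is built from Brunnian tangles and Brunnian pseudo-Anosov braids, and its meridians are controlled by studying algebraic and geometric limits of Kleinian groups.
We need none of this, and we do not recover those finer properties of the embedding.

Our construction is to make the disjoint cycles of the graph link one another, and then to tie a trefoil in each edge.
The Loop Theorem shows that the exterior embeds uniquely; see Sections \ref{propertyP} and \ref{trefoils}.
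What it really shows is a statement about all simply connected manifolds containing the exterior, and this statement survives twisting along a null-homotopic unknot.
In Section \ref{twists}, twisting along one such unknot makes the exterior hyperbolic.
That step uses two results of Myers and Thurston's hyperbolization theorem, all of which are also used in \cite{KS}, together with hyperbolic Dehn filling.
Section \ref{proofs} assembles the proofs of Theorem \ref{unique} and Example \ref{main}.

\bigskip
\noindent
\textbf{Sources.}
The scheme of deleting one edge at a time and the deduction of Example \ref{main} come from \cite{KS}.
Section \ref{trefoils} is an analogue for graphs of the theorem of Bing--Martin \cite{BM} and Gonz\'alez-Acu\~na \cite{GA} that composite knots have Property P.
Lemma \ref{twist} rests on Boileau and Wang's observation that surgery on a null-homotopic knot yields a degree one map \cite[Proposition 3.2]{BW}, and the idea of combining this with Myers' theorem is also theirs.
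Hyperbolic knots and graphs mapping onto given ones go back to Kawauchi's imitation theory \cite{Kawauchi}. For knots, see also Silver--Whitten \cite{SW} and Myers \cite{Myers2}; the latter uses his gluing lemma much as we do in Lemma \ref{unknot}.

\section{Property P and unique embeddings}\label{propertyP}

Manifolds and their embeddings are smooth, with corners rounded.
Graphs are finite and tamely embedded, and may have loops and multiple edges.
Disks bounded by curves in the boundary of a $3$--manifold are taken to be properly embedded.

A regular neighborhood $\CN(\Gamma)$ of a graph $\Gamma\subset\SSS$ consists of a ball for each vertex and a $1$--handle for each edge.
The \textbf{exterior} $M_\Gamma$ is the closure of $\SSS\setminus\CN(\Gamma)$.
The \textbf{meridian} of an edge is the boundary of a cocore disk of its handle, considered up to isotopy in $\D M_\Gamma$.

A \textbf{filling} of $M_\Gamma$ is a closed $3$--manifold $W=M_\Gamma\cup H$, where $H$ is any compact $3$--manifold, connected or not, attached by a diffeomorphism $\D H\to\D M_\Gamma$.
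By analogy with knots, say that $\Gamma$ has \textbf{Property P} if, in every simply connected filling $M_\Gamma\cup H$, the meridians of the edges of $\Gamma$ bound pairwise disjoint disks in $H$.

\begin{lemma}\label{extend}
If $\Gamma$ has Property P, then each embedding $\varphi\co M_\Gamma\to\SSS$ extends to a diffeomorphism of $\SSS$, and $M_\Gamma$ embeds uniquely in $\SSS$.
\end{lemma}
\begin{proof}
The embedding $\varphi$ exhibits $\SSS$ as a filling $M_\Gamma\cup H$.
Seen from $M_\Gamma$, the handles of $\CN(\Gamma)$ are $2$--handles attached along the meridians, and we extend $\varphi$ by sending them to neighborhoods of the disks given by Property P.
Now $\varphi$ is defined off the vertex balls.
By Alexander's theorem, the complement of its image consists of one ball for each boundary sphere.
Diffeomorphisms of the $2$--sphere extend over the ball, so $\varphi$ extends to a diffeomorphism of $\SSS$.
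If $\varphi$ preserves orientation, the extension is isotopic to the identity \cite{Cerf}, and so $\varphi$ is isotopic to the inclusion.
\end{proof}

\section{Graphs with knotted edges}\label{trefoils}

A graph is \textbf{subcubic} if its vertices have valence at most three.
Call $\Gamma\subset\SSS$ \textbf{linked} if any two disjoint cycles in $\Gamma$ have nonzero linking number.
Say that $\Gamma$ has \textbf{knotted edges} if there are disjoint balls $B_e\subset\SSS$, one for each edge $e$, such that $B_e\cap\Gamma$ is an arc in the interior of $e$ that is tied in a trefoil in $B_e$.
Both conditions pass to subgraphs.

\begin{proposition}\label{hasP}
A linked subcubic graph with knotted edges has Property P.
\end{proposition}

The hypotheses are easy to arrange.

\begin{lemma}\label{exists}
Every graph has a linked embedding in $\SSS$ with knotted edges.
\end{lemma}
\begin{proof}
Start with any embedding.
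Join the interiors of each pair $\{e,f\}$ of distinct edges by an arc, keeping these arcs disjoint from one another and, except at their ends, from the graph.
A small neighborhood of such an arc is a ball meeting the graph in two parallel strands, one from $e$ and one from $f$.
Put $n_{ef}$ full twists in these strands.
This changes the linking number of two disjoint oriented cycles $C$ and $C'$ by
\[
\sum_{e\subset C,\ f\subset C'}\pm\, n_{ef}.
\]
So each of the finitely many linking numbers is a nonconstant affine function of the $n_{ef}$.
Their product is a nonzero polynomial, and we choose integers $n_{ef}$ at which it does not vanish.
Finally, tie a small trefoil in each edge. This changes no linking number.
\end{proof}

To prove Proposition \ref{hasP} we use the following standard form of the Loop Theorem; see \cite[Chapters 4 and 6]{Hempel}.

\begin{theo}[Loop Theorem]
Let $F$ be a compact two--sided surface, possibly disconnected, properly embedded in a $3$--manifold $X$.
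If some loop is essential in $F$ and null-homotopic in $X$, then there is an embedded disk $D\subset X$ such that $D\cap F=\D D$ and $\D D$ is essential in $F$. \qed
\end{theo}

We also use the classical Property P for the trefoil (compare \cite{Moser}), and recall its proof.

\begin{lemma}\label{trefoil}
Let $E$ be the exterior of a trefoil.
A simple closed curve $\gamma\subset\D E$ that normally generates $\pi_1(E)$ is a meridian.
\end{lemma}
\begin{proof}
We have $\pi_1(E)=\langle x,y\mid x^2=y^3\rangle$.
The meridian $\mu=xy^{-1}$ and the element $h=x^2$ form a basis of $\pi_1(\D E)$, and they map to $1$ and $6$ in $H_1(E)=\mathbb Z$.
Write $\gamma=\mu^ah^b$.
Killing $\gamma$ and $h$ gives the triangle group $\langle x,y\mid x^2,\,y^3,\,(xy^{-1})^a\rangle$, which is nontrivial unless $|a|=1$.
As $\gamma$ generates $H_1(E)$, we also have $|a+6b|=1$.
Hence $b=0$.
\end{proof}

\begin{lemma}\label{onedisk}
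Let $\Gamma$ be a linked subcubic graph with knotted edges, and let $W=M_\Gamma\cup H$ be a simply connected filling.
If $\Gamma$ has an edge, then some meridian bounds a disk in $H$.
\end{lemma}
\begin{proof}
The meridian of an edge ending at a vertex of valence one bounds a disk in $\D H$, which can be pushed into $H$.
So assume that $\Gamma$ has no such vertex.

Then no meridian bounds a disk in $M_\Gamma$.
Otherwise that disk and a cocore would form a sphere in $\SSS$ crossing $\Gamma$ exactly once.
With no vertices of valence one, $\Gamma$ would have a cycle on each side of this sphere, and these cycles would have linking number zero.

Choose $\CN(\Gamma)$ so that it meets each $B_e$ in a thin tube about the knotted arc.
Then $E_e=B_e\cap M_\Gamma$ is a trefoil exterior.
It meets $H$ in an annulus whose core is a meridian both of the edge $e$ and of the trefoil.
Let $E$ be the union of the $E_e$, let $M_0$ be the closure of $M_\Gamma\setminus E$, and let $Q=M_0\cap H$.
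Then
\[
W=E\cup_{\D E}X,\qquad\text{where}\quad X=M_0\cup_Q H.
\]
The surface $Q$ is properly embedded in $X$, and is obtained from $\D M_\Gamma$ by removing one open meridional annulus for each edge.
So $Q$ has a component for each vertex, namely a sphere with zero, two or three holes.
It follows that each component of $\D Q$ is essential in $Q$, and that each essential simple closed curve in $Q$ is parallel to a component of $\D Q$ and is thus a meridian.

Since $W$ is simply connected, the Loop Theorem applied to $\D E\subset W$ gives a compressing disk $D$ for some torus $\D E_e$, with interior disjoint from $\D E$.
Trefoil exteriors have incompressible boundary, so $D\subset X$.
The union of $E_e$ and a neighborhood of $D$ is bounded by a sphere, so its fundamental group is a free factor of $\pi_1(W)=1$.
Thus $\D D$ normally generates $\pi_1(E_e)$.
By Lemma \ref{trefoil}, the curve $\D D$ is isotopic in $\D E_e$ to a component of $\D Q$.

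That component of $\D Q$ is therefore null-homotopic in $X$.
The Loop Theorem applied to $Q\subset X$ now gives a disk, lying in $M_0$ or in $H$, whose boundary is essential in $Q$ and is therefore a meridian.
We have seen that this disk cannot lie in $M_0\subset M_\Gamma$, so it lies in $H$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hasP}]
We induct on the number of edges of the graph $\Gamma$, the case of no edges being vacuous.
Let $W=M_\Gamma\cup H$ be a simply connected filling.
By Lemma \ref{onedisk}, the meridian of some edge $e$ bounds a disk $D$ in $H$.
Let $\Gamma'$ be $\Gamma$ with the interior of $e$ deleted.
Moving a neighborhood of $D$ from $H$ to $M_\Gamma$ attaches a $2$--handle to $M_\Gamma$ along the meridian of $e$, and so exhibits $W$ as a filling $M_{\Gamma'}\cup H'$ with $H'\subset H\setminus D$.
The graph $\Gamma'$ is again linked and subcubic with knotted edges.
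By induction, the remaining meridians bound disjoint disks in $H'$.
\end{proof}

\section{Excellent twists}\label{twists}

Let $M$ be a compact connected orientable $3$--manifold with nonempty boundary, other than a ball.
As in \cite{Myers}, we call $M$ \textbf{excellent} if it is irreducible, its boundary is incompressible, and all of its properly embedded incompressible annuli and tori are boundary parallel.

\begin{proposition}\label{hyperbolize}
Let $\Gamma\subset\SSS$ be a nonempty graph with Property P and no tree components.
Then the same abstract graph has an embedding with Property P and excellent exterior.
\end{proposition}

We quote two theorems.
The first consists of special cases of Theorem 1.1 and Lemma 2.1 of \cite{Myers}.

\begin{theo}[Myers]
Let $M$ be a compact connected orientable $3$--manifold.
\begin{enumerate}
\item[(a)] If $\D M$ contains no spheres, then each properly embedded arc in $M$ is homotopic, fixing its endpoints, to a properly embedded arc with excellent exterior.
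\item[(b)] Let $P\subset M$ be a compact connected two--sided properly embedded surface with $\chi(P)<0$.
Let $Y$ be $M$ cut along $P$, and let $P_+,P_-\subset\D Y$ be the two copies of $P$.
If $Y$ is excellent, and both $P_+\cup P_-$ and the closure of its complement in $\D Y$ are incompressible in $Y$, then $M$ is excellent. \qed
\end{enumerate}
\end{theo}

The second consists of the hyperbolization theorem for Haken manifolds \cite{Thurston} and the hyperbolic Dehn filling theorem \cite[Theorem 5.8.2]{Notes}.
As usual, these are applied to the double along the boundary components of genus at least two when there are any.

\begin{theo}[Thurston]
A compact connected orientable $3$--manifold $M$ with nonempty boundary is excellent if and only if the complement of its boundary tori has a complete hyperbolic metric of finite volume with totally geodesic boundary.
If $M$ is excellent and $\D M$ consists of a torus $T$ and at least one other component, then all but finitely many Dehn fillings of $M$ along $T$ are excellent. \qed
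\end{theo}

A \textbf{twisting circle} for $\Gamma$ is a knot $U$ in the interior of $M_\Gamma$ that is unknotted in $\SSS$ and null-homotopic in $M_\Gamma$.
Write $Z_U$ for the exterior of $U$ in $M_\Gamma$.
Since $U$ is unknotted, $1/n$--surgery on $U$ gives back $\SSS$, and carries $\Gamma$ to a new embedding $\Gamma_n$ of the same graph.
The exterior $M_{\Gamma_n}$ is the $1/n$--filling of $Z_U$ along $\D\CN(U)$.
It has the same boundary and the same meridians as $M_\Gamma$.

\begin{lemma}\label{twist}
If $\Gamma$ has Property P and $U$ is a twisting circle, then every $\Gamma_n$ has Property P.
\end{lemma}
\begin{proof}
Let $W_n=M_{\Gamma_n}\cup H$ be a simply connected filling, and form $W=M_\Gamma\cup H$ using the same attaching map.
Both are Dehn fillings of $Z_U\cup H$.
The surjection $\pi_1(Z_U\cup H)\to\pi_1(W)$ kills all of $\pi_1(\D\CN(U))$, because $U$ is null-homotopic in $W$.
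So it factors through $\pi_1(W_n)=1$, and $W$ is simply connected.
Property P for $\Gamma$ now provides the required disks in $H$.
\end{proof}

\begin{lemma}\label{unknot}
A nonempty graph $\Gamma\subset\SSS$ with no tree components has a twisting circle $U$ for which $Z_U$ is excellent.
\end{lemma}
\begin{proof}
Choose an edge $e$ that lies on a cycle, and two disjoint cocores $D_0$ and $D_1$ of its handle.
Their boundaries cobound an annulus $A\subset\D M_\Gamma$ on the handle.
Orient $A$, and let $\alpha_0$ be a spanning arc of $A$.
There are no spheres in $\D M_\Gamma$, so part (a) of Myers' theorem shows that $\alpha_0$ is homotopic in $M_\Gamma$, fixing its endpoints, to a properly embedded arc $\alpha$ with excellent exterior.

Join $D_0$ to $D_1$ by a thin band along $\alpha$ to form a disk.
Adding a half twist to the band if necessary, we may assume that the boundary of this disk is an oriented band sum of the two components of $\D A$.
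Since $\alpha$ is homotopic to $\alpha_0$, this curve is homotopic in $M_\Gamma$ to the boundary of the disk obtained by cutting $A$ along $\alpha_0$. So it is null-homotopic in $M_\Gamma$.
Enlarge the banded disk slightly to a disk $D$ with $D\cap\CN(\Gamma)=D_0\cup D_1$ whose boundary $U$ lies in the interior of $M_\Gamma$.
Then $U$ is a twisting circle.

The surface $P=D\cap Z_U$ is a pair of pants, and cutting $Z_U$ along $P$ gives the exterior $Y$ of $\Gamma\cup D$ in $\SSS$.
Extend $\alpha$ radially across $D_0$ and $D_1$ to an arc $\hat\alpha\subset D$ joining the two points of $D\cap\Gamma$.
As $\Gamma\cup D$ collapses to $\Gamma\cup\hat\alpha$, the manifold $Y$ is homeomorphic to the exterior of $\alpha$ in $M_\Gamma$, and so is excellent.

The curves of $\D P$ are a longitude of $U$ and two meridians of $e$.
Each is essential in $\D Z_U$, as $e$ lies on a cycle.
So the surface $R$ obtained by cutting $\D Z_U$ along $\D P$ has no disk components.
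Thus $\D Y=P_+\cup P_-\cup R$ is divided along circles into pieces none of which is a disk.
Each piece is then $\pi_1$--injective in $\D Y$, and hence in $Y$.
By part (b) of Myers' theorem, $Z_U$ is excellent.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hyperbolize}]
Take $U$ from Lemma \ref{unknot}.
By Thurston's theorem $M_{\Gamma_n}$ is excellent for large $n$, and by Lemma \ref{twist} the graph $\Gamma_n$ has Property P.
\end{proof}

\section{Unique embeddings and geometric limits}\label{proofs}

\begin{proof}[Proof of Theorem \ref{unique}]
Expand each vertex of $\Theta$ of valence greater than three into a tree so as to obtain a subcubic graph $\Gamma$.
This creates no tree components.
Given an embedding of $\Gamma$ in $\SSS$, shrinking these trees to points gives an embedding of $\Theta$ with the same exterior.
So it suffices to treat $\Gamma$.

By Lemma \ref{exists} and Proposition \ref{hasP}, the graph $\Gamma$ has an embedding with Property P.
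If $\Gamma$ is nonempty and has no tree components, then by Proposition \ref{hyperbolize} we may take its exterior $M$ to be excellent as well, and Thurston's theorem provides the hyperbolic metric.
In either case, Lemma \ref{extend} shows that every embedding $M\to\SSS$ extends to a diffeomorphism of $\SSS$ and that $M$ embeds uniquely.

For the last assertion, let $\Theta$ have two components, each made of two vertices joined by three edges.
Then $\D M$ consists of two surfaces of genus two, so the compact manifold $M$ is itself hyperbolic with totally geodesic boundary.
\end{proof}

For completeness we include Kent and Souto's passage from the theorem to the example.

\begin{proof}[Example \ref{main}]
Let $M$ be the manifold just constructed, and suppose that a geometric limit $V$ of knot complements is homeomorphic, and hence diffeomorphic, to its interior.
Write $V=M\cup(\D M\times[0,\infty))$ and $M_t=M\cup(\D M\times[0,t])$.
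Choose meridians $m_1$ and $m_2$, one on each component of $\D M$.
They are essential in $V$ because $\D M$ is incompressible.
Let $L$ bound their lengths in $V$, and take $t$ so large that both lie at distance greater than $2L$ from $\D M_t$.

Let $f\co M_t\to\SSS\setminus K$ be a $2$--bilipschitz embedding into a hyperbolic knot complement.
Since $M_t$ is a copy of $M$, Theorem \ref{unique} shows that the closure of $\SSS\setminus f(M_t)$ consists of two handlebodies $H_1$ and $H_2$, with $f(m_i\times\{t\})$ bounding a disk in $H_i$.
The knot $K$ is connected, so it misses one of them, say $H_1$.
Then $f(m_1)$ is null-homotopic in $\SSS\setminus K$, and lifts to a loop of length at most $2L$ in $\HH^3$.
Coning this loop to one of its points shows that $f(m_1)$ contracts within its closed $L$--neighborhood.
By the choice of $t$, this neighborhood lies in $f(M_t)$.
So $m_1$ is null-homotopic in $M_t\subset V$, a contradiction.
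\end{proof}

\end{document}
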